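\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\wt}{\mathrm{wt}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\title{Residue codes of Type~II $\Z_4$-codes\\
with minimum Euclidean weight at least $16$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In this paper, we determine the residue codes of Type~II $\Z_4$-codes with
minimum Euclidean weight at least $16$, for every length $n\ge56$. This had
been done only for length $24$. For $n\ge72$, they are precisely the doubly
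even codes having a subcode which contains the all-one vector and has minimum
weight at least $8$ and dual distance at least $4$. The bound $72$ is best
possible. For length $40$, we show that the three known necessary conditions
on the residue code of an extremal Type~II $\Z_4$-code are sufficient in
dimensions $7$, $19$ and $20$, and for codes of minimum weight $8$ also in
dimensions $17$ and $18$. The proofs do not use a computer.
\end{abstract}

\section{Introduction}

In this paper, we ask which binary codes are \emph{realizable}, that is, are
residue codes of Type~II $\Z_4$-codes with minimum Euclidean weight at least
$16$. Such $\Z_4$-codes correspond to $4$-frames of even unimodular lattices
without roots. For lengths $24$, $32$ and $40$ they are the extremal codes;
for larger lengths the condition is weaker than extremality. A realizable code
is \emph{admissible}: it is doubly even, it contains the all-one vector, and
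its dual has minimum weight at least $4$.

Harada, Lam and Munemasa~\cite[Theorem~3.6]{HLM} settled the question for
length $24$ by computer. The realizable codes are those obtained by weight $4$
augmentations from one of $19$ listed codes of minimum weight $8$. The
$\Z_4$-codes themselves were later classified by Betty and Munemasa~\cite{BM}.
For lengths $32$ and $40$, Harada~\cite{H1,H2} determined the dimensions of
realizable codes, and verified by computer that all doubly even self-dual
codes are realizable. He also found non-realizable admissible $[32,7]$ and
$[40,8]$ codes, and left open whether there is such a $[40,7]$
code~\cite[Section~4.2]{H1}. To our knowledge, no classification was known for
any length greater than $24$.

Our main result, Theorem~\ref{main}, carries the classification of~\cite{HLM}
over to all lengths $n\ge56$. The list of $19$ codes is replaced by the class
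of \emph{all} admissible codes of minimum weight at least $8$, apart from two
explicit kinds of exceptions, of dimensions $8$ and $9$. Exceptions exist for
$n=64$ and do not exist for $n\ge72$. For extremal codes of length $40$, we
prove that an admissible code is realizable if its dimension is $7$ or at
least $19$, or if its dimension is at least $17$ and its minimum weight is $8$
(Theorem~\ref{forty}). This answers Harada's question, and it includes the
result of~\cite{H2}, which was obtained by treating $94343$ codes one at a
time. The main theorem does not extend to length $40$
(Proposition~\ref{counter}). We do not know whether it holds for length $48$,
and the classification remains incomplete for the three lengths $32$, $40$
and $48$.

The paper is arranged in the following way. Section~\ref{sec2} contains
definitions and describes the $\Z_4$-codes with a given residue code. In
Section~\ref{sec3}, we study minimal sets of codewords of weight $8$ which
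obstruct realizability. We bound their size from below and from above, and
deduce the main theorem. Section~\ref{sec4} deals with length $40$.

\section{Binary codes and their lifts}\label{sec2}

Throughout, the length $n$ is a multiple of $8$, and $n\ge32$ unless stated
otherwise. Binary vectors are identified with their supports, and $\one$ is
the all-one vector. \emph{Tetrads} and \emph{octads} are codewords of weight
$4$ and $8$. The Euclidean weights of $0,\pm1,2\in\Z_4$ are $0,1,4$. A
$\Z_4$-code is \emph{Type~II} if it is self-dual and all its Euclidean weights
are divisible by $8$. A \emph{lift} of a binary code $B$ is a Type~II
$\Z_4$-code whose reduction modulo $2$ is $B$. Lifts exist if and only if $B$
is doubly even and contains $\one$, and the codewords of a lift with zero
residue form $2B^\perp$ (see~\cite{CS,G,HSG,PLF}).

A \emph{weight $4$ augmentation} of $B$ is a doubly even code $\la B,a\ra$
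with $a\notin B$ and $\wt(a)=4$. The next lemma holds for every length.

\begin{lem}[{\cite[Lemmas~3.3 and 3.4]{HLM}}]\label{aug}
A weight $4$ augmentation of a realizable code is realizable. A realizable
code containing a tetrad is a weight $4$ augmentation of a realizable code.
\end{lem}

Let $B$ be an admissible $[n,k]$ code. Its coordinates are then distinct
linear functionals on $B$. We set
\[
V=B/\la\one\ra,\qquad m=\dim V=k-1,\qquad Q=2^{k-8},
\]
and use the same letter for a codeword and its image in $V$. The \emph{rank}
$r(X)$ of a set $X$ of coordinates is the dimension of the restriction of $B$
to $X$. A tetrad has rank at most $3$, and an octad has rank at most $7$.

For a tetrad or octad $b$, let $K_b$ be the subcode of words disjoint from
$b$. It has dimension $k-r(b)$, and we regard it as a subspace of $V$. Then
$b\in K_b$, because $b=\one+b$ in $V$. If $b,c$ are distinct octads, then
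$c\in K_b$ if and only if $b\cap c=\emptyset$.

Let $\cC$ be a lift of $B$, and let $b,v\in B$ be disjoint. Take a codeword of
$\cC$ with residue $b$, and let $f(b,v)\in\F_2$ be the parity of the number of
its entries $2$ inside $v$. This does not depend on the codeword, which is
unique modulo $2B^\perp$, and it is linear in $v$. Since $\cC$ is Type~II,
\begin{equation}\label{sym}
f(b,v)=f(v,b),\qquad f(b,\one+b)=\wt(b)/4\bmod2.
\end{equation}
We write $\varphi_b$ for the functional $f(b,\cdot)$ on $K_b$.

Call $b\in B$ \emph{bad} in $\cC$ if it is the residue of a codeword of
Euclidean weight $8$. Only tetrads and octads can be bad, and $B$ is
realizable if and only if some lift has no bad word. The sets of positions of
the entries $2$ in the codewords with residue $b$ form a coset of the
restriction of $B^\perp$ to the complement of $b$. This restriction is the
dual code of $K_b$. Hence \emph{an octad $b$ is bad if and only if
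$\varphi_b=0$}, and a tetrad $a$ is bad if and only if $\varphi_a$ is the
restriction to $K_a$ of a coordinate outside $a$. Let $e(a)\le n-4$ be the
number of distinct such restrictions.

The following is a coordinate-free form of the known parametrization of
lifts~\cite{G,PLF,Rains}. For an alternating bilinear form $\beta$ on $V$,
define the \emph{twist}
\[
\cC^\beta=\{c+2y\mid c\in\cC,\ y\in\F_2^n,\
\la y,v\ra=\beta(c\bmod2,v)\text{ for all }v\in B\}.
\]
This is a $\Z_4$-code of size $2^n$ with residue code $B$. If $c$ has residue
$b$, then adding $2y$ changes its Euclidean weight by
$4\la y,\one+b\ra=4\beta(b,b)=0$ modulo $8$. So $\cC^\beta$ is again a lift.
Twisting replaces $\varphi_b$ by $\varphi_b+\beta(b,\cdot)$.

If $\beta$ is uniformly random, the new $\varphi_b$ is uniform among the
functionals on $K_b$ with the value at $b$ prescribed by~(\ref{sym}). So a
tetrad $a$ is bad with probability at most $e(a)/(16Q)$, and an octad $b$ is
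bad with probability
\[
w(b)=2/|K_b|=2^{r(b)-7}/Q\le1/Q.
\]
Adding these probabilities, we obtain a first criterion.

\begin{lem}\label{first}
If $\sum_b2^{r(b)-7}+\sum_ae(a)/16<Q$, where $b$ runs over the octads and $a$
over the tetrads of $B$, then $B$ is realizable.
\end{lem}

\section{Classification of realizable codes of length at least $56$}
\label{sec3}

Until Theorem~\ref{main}, $B$ is an admissible code of minimum weight at least
$8$. A set of octads is \emph{unavoidable} if it has a bad member in every
lift. Thus $B$ is non-realizable if and only if it has an unavoidable set. If
$\cF$ is a minimal unavoidable set, then each $b\in\cF$ is the only bad member
of $\cF$ in some lift.

\subsection{Twists of rank $2$}

For $u,z\in V^*$, let $u\wedge z$ be the form
$(c,v)\mapsto u(c)z(v)+z(c)u(v)$. Twisting by it replaces $\varphi_c$ by
\begin{equation}\label{twist}
\varphi_c+u(c)z+z(c)u\qquad\text{(restricted to $K_c$)}.
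\end{equation}

\begin{lem}\label{move}
Let $\cF$ be a minimal unavoidable set, let $b\in\cF$, and let $\cF(b)$ be the
set of the other members which meet $b$. For $u\in V^*$ with $u(b)=1$, put
$\mu(u)=\sum_{c\in\cF,\,u(c)=1}w(c)$.
\begin{enumerate}
\item[(i)] If $\mu(u)<1$, then $u$ vanishes on at least two members of
$\cF(b)$.
\item[(ii)] Among the $u$ with $u(b)=1$, the proportion with $\mu(u)<1$ is at
most $\frac14\sum_{c\in\cF(b)}w(c)$.
\end{enumerate}
\end{lem}

\begin{proof}
Fix a lift in which $b$ is the only bad member. Given $u$, call $c\in\cF$
\emph{critical} if $\varphi_c=u|_{K_c}$. This implies $u(c)=0$. If $c$ is
critical and $c'$ is an octad disjoint from $c$ with $u(c')=1$, then
$\varphi_{c'}(c)=\varphi_c(c')=1$ by~(\ref{sym}), so $c'$ is not bad. In
particular, all critical members lie in $\cF(b)$.

We claim that there are at least two critical members if $\mu(u)<1$. Suppose
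not. Twist by $u\wedge z$ with $z$ uniformly random, subject to $z(c_0)=0$ if
there is a critical member $c_0$. By~(\ref{twist}), no member $c$ with
$u(c)=0$ becomes bad, and $c_0$ stays critical. Let $u(c)=1$. If $c$ is
disjoint from $c_0$, then $c$ is not bad in the twist, as shown above. In all
other cases $z|_{K_c}$ is uniform, so $z+z(c)u$ is uniform among the
functionals on $K_c$ vanishing at $c$, and $c$ is bad with probability $w(c)$.
As $\mu(u)<1$, some twist has no bad member. This contradiction proves the
claim and~(i).

For $c\in\cF(b)$ we have $b\notin K_c$. So for random $u$ with $u(b)=1$, the
member $c$ is critical with probability $1/|K_c|=w(c)/2$. Now (ii) follows
from the claim and Markov's inequality.
\end{proof}

Lemma~\ref{move} nearly doubles the obvious bound $|\cF|\ge Q$.

\begin{lem}\label{lower}
The size $A$ of an unavoidable set satisfies
\[
\begin{array}{c|c|c|c|c}
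Q=4&Q\ge8&Q\ge32&Q\ge64&Q\ge512\\\hline
A\ge6&A>3Q/2&A>7Q/4&A>9Q/5&A>985
\end{array}
\]
\end{lem}

\begin{proof}
We may assume that the set is minimal. Put $a=A-1$ and $g=2Q-2-a$. The bounds
are clear if $g\le0$, so let $g>0$. Fix a member $b$, choose $u$ at random
with $u(b)=1$, and let $Y$ count the other members $c$ with $u(c)=1$. The
values $u(c)$ are uniform. Two of them, $u(c)$ and $u(c')$, are independent
unless $c+c'=b$, when they are opposite. Thus $Y$ has mean $a/2$ and variance
at most $a/4$. By the one-sided Chebyshev inequality, $Y<a/2+g/2=Q-1$ with
probability at least $g^2/(a+g^2)$, and then $\mu(u)<1$.
Lemma~\ref{move}\,(ii) gives $g^2/(a+g^2)\le a/(4Q)$, that is,
\[
(4Q-a)(2Q-2-a)^2\le a^2.
\]
The left side decreases with $a$ and the right side increases. The inequality
fails for $a=4$, $3Q/2-1$, $7Q/4-1$, $9Q/5-1$ and $984$ in the respective
ranges of $Q$.
\end{proof}

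\subsection{Upper bounds on the number of octads}

For any nonempty set $\cF$ of octads of $B$, let $A$ be its size, $N$ the size
of its union, and $t$ the dimension of the subcode $\la\cF\ra$ of $B$. Choose
a nonzero functional on $\la\cF\ra$ which is nonzero on as few members as
possible, say $\Delta$. Removing these members leaves a set $\cF'$, whose
parameters we denote by $A',N',t',\Delta'$. The next lemma adapts the usual
proofs of the Johnson and Griesmer bounds~\cite[Chapter~17]{MS}.

\begin{lem}\label{peel}
Suppose $t\ge2$. Then $t'=t-1$ and $\Delta\le2\Delta'$. Each coordinate in the
union of $\cF$ lies in at least $\Delta$ members, and
\begin{equation}\label{ratio}
A\le\frac{N}{N-8}\,A'.
\end{equation}
The $N-N'$ coordinates lost from the union lie in all the removed octads. In
particular, $N'\ge N-8$, and $N'\ge N-4$ if $\Delta>1$.
\end{lem}

\begin{proof}
If $t'\le t-2$, a $2$-dimensional space of functionals vanishes on $\cF'$. One
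of its nonzero elements is nonzero on at most $2\Delta/3$ members, which is
impossible. One of the two extensions to $\la\cF\ra$ of the functional chosen
for $\cF'$ is nonzero on at most $\Delta'+\Delta/2$ members, so
$\Delta\le2\Delta'$. A coordinate in the union is a nonzero functional, so it
lies in at least $\Delta$ members. This gives $N\Delta\le8A$, which
is~(\ref{ratio}), and also the assertion on lost coordinates. Finally, two
octads share at most $4$ coordinates.
\end{proof}

\begin{lem}\label{upper}
Put $T=2^t$. Then $A$ is at most the value in the following tables.
\begin{gather*}
\begin{array}{c|c|c|c|c}
N\ge16&17\le N\le19&N=20&N\ge21&N\ge24\\\hline
T-2&(3-N/8)T-2&T/2+2&T/2&T/2-1
\end{array}\\[1ex]
\begin{array}{c|c|c|c|c|c}
N\ge28&N\ge32&N\ge36&N\ge40&N\ge44&N\ge48\\\hline
3T/8&T/4&3T/16+1&T/8+1&3T/32+2&T/16+2
\end{array}
\end{gather*}
Moreover, $A\le4$ if $t=3$ and $N\ge17$, and $A\le9T/160+12/5$ if $N\ge48$ and
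$\Delta>1$.
\end{lem}

\begin{proof}
Five octads in a $3$-dimensional code consist of two triples with sum zero
having an octad in common. They span the code and cover at most $16$
coordinates. This proves the assertion for $t=3$.

The average weight in $\la\cF\ra$ is $N/2$. For $N\ge16$, some word therefore
has weight greater than $8$, which is the first bound. For $N\le20$, the
weight distribution $(A_i)$ of $\la\cF\ra$ satisfies
\begin{equation}\label{mean}
A_8=(3-N/8)T-3+A_{16}+2A_{20}.
\end{equation}
As the minimum distance is $8$, we have $A_{16}\le1$ for $N\le19$. For $N=20$,
the complements of the words of weight $16$ are disjoint, and $A_{20}=1$
implies $A_{16}=0$. This gives the second and third bounds.

Let $N\ge21$ and $h=T/2$. We prove $A\le h$ by induction on $t$. This is clear
if $\Delta=1$, and follows from $A\le21A'/13$ if $N'\ge21$. So assume
$\Delta>1$ and $17\le N'\le20$; then $h\ge8$. If $h=8$, or if $h=16$ and
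$N'\ge18$, then $A'\le5h/8$ and $A\le105h/104<h+1$. The remaining cases are as
follows.
\begin{itemize}
\item $N'=17$, $h\ge16$. The removed octads cut out disjoint $4$-sets on the
$17$ coordinates. So $\Delta\le4$ and $A\le7h/8+2\le h$.
\item $N'=18$, $h\ge32$. They cut out disjoint $4$-sets, or $5$-sets meeting
pairwise in at most one point. By the Johnson bound,
$\Delta\le\lfloor18\cdot4/(25-18)\rfloor=10$. So $A\le3h/4+8\le h$.
\item $N'=19$. The Griesmer bound gives $h\le256$, so
$A\le\frac{21}{13}(5h/8-2)\le h$.
\item $N'=20$, $h\ge32$. Here $A\le\frac{21}{13}(h/2+2)\le h$.
\end{itemize}

The bounds proved so far imply $A\le5T/8$ for $N\ge20$. The columns
$N\ge24,28,\dots,48$ now follow in turn from Lemma~\ref{peel}. If $\Delta=1$,
apply the bound for $N-8$ to $\cF'$ and add $1$. If $\Delta>1$, apply the
bound for $N-4$ and use~(\ref{ratio}); this gives, respectively,
\[
\tfrac{15}{32}T,\quad\tfrac7{20}T,\quad\tfrac14T,\quad\tfrac9{56}T,\quad
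\tfrac{15}{128}T+\tfrac54,\quad\tfrac{11}{144}T+\tfrac{11}9,\quad
\tfrac9{160}T+\tfrac{12}5.
\]
In both cases the stated bound follows, since $A$ is an integer and
$t\ge N/8$.
\end{proof}

\subsection{Exceptional codes}

\begin{df}
An admissible code of minimum weight $8$ and dimension $k$ is
\emph{exceptional} if one of the following holds:
\begin{enumerate}
\item[(E1)] $k=8$, and there is an octad of rank $7$;
\item[(E2)] $k=9$, and there are three octads of rank $7$ whose sum is zero
and whose union has rank $8$.
\end{enumerate}
\end{df}

\begin{prop}\label{exc}
Exceptional codes are not realizable. The largest length of an exceptional
code is $64$.
\end{prop}

\begin{proof}
Let $X$ be the octad in (E1), or the union of the three octads $b_i$ in (E2).
In case (E1), $K_X=\la\one+X\ra$, so $X$ is bad in every lift by~(\ref{sym}).
In case (E2), there is a nonzero word $v$ disjoint from $X$, and
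$K_{b_i}=\la\one+b_i,v\ra$. Since $\sum_if(b_i,v)=f(v,0)=0$, some $b_i$ is
bad.

The coordinates outside $X$ are distinct points of the affine space $H$ of
functionals on $B$ which take the value $1$ at $\one$ and vanish on the given
octads. Since $|H|=64$, we have $n\le72$. Suppose $n=72$, and let $M$ be the
set of points of $H$ which are not coordinates. Each $v\in B$ is an affine
function on $H$, of weight divisible by $32$. Hence its weights on $X$ and on
$M$ are congruent modulo $4$.

In case (E1), $M$ is empty. So the restriction of $B$ to $X$ is doubly even,
contrary to $r(X)=7$. In case (E2), $|M|=4$, and $X$ is the union of three
$4$-sets $P_i=X\setminus b_i$. If $v$ vanishes on $M$, the congruence shows
that $v\cap X$ has weight divisible by $4$ and, by polarization, that it lies
in $B^\perp$. These vectors $v\cap X$ form a space of dimension at least
$9-4-1=4$. Choose one of them, $y$, outside $\la b_1,b_2\ra$. It is orthogonal
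to $\one+b_i$, so it has even weight on each $P_i$. As $\wt(y)\ne6$, it is
constant on some $P_i$. Adding one of the octads if necessary, we obtain a
word of $B^\perp$ inside $b_i$ other than $0$ and $b_i$. This contradicts
$r(b_i)=7$.

For an example, let $H_0,H_1$ be complementary affine hyperplanes of $\F_2^7$.
Let $X\subset H_1$ consist of seven affinely independent points and their sum,
and let $M\subset H_0$ be a translate of $X$. An affine function has even
weight $j$ on $X$, and weight $j$ or $8-j$ on $M$. So the affine functions on
$X\cup(H_0\setminus M)$ form an admissible $[64,8,8]$ code satisfying (E1).
\end{proof}

\begin{prop}\label{small}
Let $\cF$ be a minimal unavoidable set whose span $U$ in $V$ has codimension
at least $6$. Then $B$ is exceptional.
\end{prop}

\begin{proof}
Put $\tau=\dim U$, so that $w(c)\le1/Q\le2^{1-\tau}$ for all octads $c$. If
$\tau=1$, the only member $b$ has $w(b)=1$, and (E1) holds. Let $\tau\ge2$.
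The bound in Lemma~\ref{move}\,(ii) is less than $1/2$. If a nonzero $c\in U$
were not a member, or had $w(c)<2^{1-\tau}$, then $\mu(u)<1$ whenever
$u(c)=1$, that is, for at least half of the $u$ in that lemma. Hence
$W=\cF\cup\{0\}$ is a code of dimension $\tau$ and constant weight $8$, all
members have rank $7$, and $k=\tau+7$.

Any two members meet in $4$ points, so $K_c\cap U=\la c\ra$ for $c\in\cF$.
Thus the image $L_c$ of $K_c$ in $V/U$ has dimension $\tau-1$, and $\varphi_c$
induces a functional on it. We claim that all $L_c$ coincide. Fix a nonzero
$v\in V/U$, a member $b$, and a lift in which $b$ is the only bad member. Let
$u(b)=1$, and twist by $u\wedge z$ with $z\in(V/U)^*$. By~(\ref{twist}), the
$2^{\tau-1}$ sets
\[
\{z\in(V/U)^*\mid z|_{L_c}=\varphi_c\}\qquad(c\in\cF,\ u(c)=1)
\]
cover $(V/U)^*$. Each has density $2^{1-\tau}$, so they form a partition. Put
$g(c)=(-1)^{\varphi_c(v)}$ if $v\in L_c$, and $g(c)=0$ for the other members.
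Summing $(-1)^{z(v)}$ over the partition gives $\sum_{u(c)=1}g(c)=0$. Extend
$g$ to $U$ by $g(0)=-\sum_{c\in\cF}g(c)$. Then the Fourier transform of $g$
vanishes at all $u$ with $u(b)=1$, so $g(c+b)=g(c)$. Hence $v\in L_c$ if and
only if $v\in L_{c+b}$, for all members $c\ne b$. As $b$ and $v$ were
arbitrary, the claim follows.

Let $X$ be the support of $W$, and let $v\in B$ vanish on a member $b$. By the
claim, $v$ agrees on any other member $c$ with a word of $\la W,\one\ra$. Such
words have weight $0$, $4$ or $8$ on $c$, so $v$ is constant on
$c\setminus b$. Any two of the $4$-sets $c\setminus b$ intersect. Therefore
\begin{equation}\label{const}
\text{a word of $B$ vanishing on an octad $b\in W$ is constant on
$X\setminus b$.}
\end{equation}
It follows that $r(X)=8$. If $\tau=2$, this is (E2).

Suppose $\tau\ge3$. Replace $W$ by a $3$-dimensional subcode and $X$ by its
support; then (\ref{const}) and $r(X)=8$ still hold. We may write
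$W=\{(x,x)\mid x\in\Sigma\}$, where $\Sigma$ is the $[7,3,4]$ simplex code.
Write the words of the restriction $P$ of $B$ to $X$ as $v=(v',v'')$, and put
$\pi(v)=v'+v''\in\Sigma^\perp$. Suppose that, for some nonzero $x\in\Sigma$,
\begin{equation}\label{cond}
\pi(v)\cap x=\emptyset\quad\text{and}\quad\la v',x\ra=0.
\end{equation}
The restriction of $\Sigma$ to $x$ is the even weight code, so $v$ agrees on
$(x,x)$ with a word of $W$. By~(\ref{const}), $v\in\la W,X\ra$, and so
$\pi(v)=0$.

Every $v\in\ker\pi$ satisfies (\ref{cond}) for some $x\ne0$. Hence $\ker\pi$
has dimension $4$, and $\pi$ maps $P$ onto $\Sigma^\perp$. Let $\sigma$ be a
linear right inverse of $\pi$. The function
$x\mapsto\la\sigma(\one+x)',x\ra$ on $\Sigma\cong\F_2^3$ has degree at most
$2$ and vanishes at $0$. By the Chevalley--Warning theorem, it has a zero
$x\ne0$. Then $v=\sigma(\one+x)$ satisfies~(\ref{cond}), although
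$\pi(v)=\one+x\ne0$. This is a contradiction.
\end{proof}

\subsection{Complete classification}

\begin{prop}\label{eight}
If $n\ge56$ and $B$ is not exceptional, then $B$ is realizable.
\end{prop}

\begin{proof}
Suppose that there is a minimal unavoidable set $\cF$, with parameters
$A,N,t,\Delta$. Put $\ell=m-t$, so that $2^t=2^{7-\ell}Q$. Let $s$ be the
codimension of the span of $\cF$ in $V$. If $\one\in\la\cF\ra$, then
$\ell=s-1$ and $N=n$. Otherwise $\ell=s$, and the coordinates outside the
union of $\cF$ are distinct points of an affine space of dimension $\ell$. In
both cases
\begin{equation}\label{supp}
N\ge56-2^\ell,
\end{equation}
and this holds for any set of octads. By Proposition~\ref{small}, $\ell\le5$.

\medskip\noindent\emph{Case 1: $\ell\le4$.}
We first bound $Q$ from below. Choose $m-s$ members which are independent in
$V$. At most $2^s$ coordinates take any given values on them. So at most $2^s$
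coordinates lie in none of them, and at most $2^s(m-s)$ lie in exactly one.
Counting incidences, we get $56\le n\le2^s+(4+2^{s-1})(m-s)$. Hence
\[
Q\ge16,\ 32,\ 64\quad\text{if}\quad s=2,\ 1,\ 0,\quad\text{respectively.}
\]
Suppose $Q\le4$, so that $m\le9$ and $s\ge3$. If $\one\in\la\cF\ra$, then
$t\le7$ and $N\ge56$. Otherwise $\ell\in\{3,4\}$ and $N\ge8(9-\ell)\ge8t$
by~(\ref{supp}). Either way, $\cF$ consists of $t\ge5$ disjoint octads. Then
$\sum_{b\in\cF}w(b)\le t\,2^{2-t}<1$, which is impossible. Thus $Q\ge8$.

If $\ell=4$, then $N\ge40$ and $A\le Q+1$ by Lemma~\ref{upper}, contrary to
Lemma~\ref{lower}. Let $\ell\le3$. Applying Lemma~\ref{peel} repeatedly, we
obtain sets $\cF=\cF_\ell\supset\dots\supset\cF_3$ with
$\dim\la\cF_j\ra=m-j$. By~(\ref{supp}) and Lemma~\ref{upper},
$|\cF_3|\le Q+2$. By~(\ref{supp}) and~(\ref{ratio}), the ratio
$|\cF_j|/|\cF_{j+1}|$ is at most
$\frac{52}{44},\frac{54}{46},\frac{55}{47},\frac{56}{48}$ for $j=2,1,0,-1$.
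Since $\ell\ge s-1$, we obtain
\[
\begin{array}{ll}
A\le1.182\,(Q+2)\le3Q/2&\text{if }s\ge3,\\
A\le1.388\,(Q+2)<3Q/2+1&\text{if }s=2,\\
A\le1.624\,(Q+2)\le7Q/4&\text{if }s=1.
\end{array}
\]
Let $s=0$. If $\cF_3$ has $\Delta=1$, then the inequality $\Delta\le2\Delta'$
gives $A\le(Q+2)+2+4+8+16\le3Q/2$. Otherwise the last assertion of
Lemma~\ref{upper} gives $A\le1.895\,(0.9\,Q+2.4)\le9Q/5$. Each of these bounds
contradicts Lemma~\ref{lower}.

\medskip\noindent\emph{Case 2: $\ell=5$.}
Here $2^t=4Q$ and $N\ge24$. If $N\ge32$, then $Q\ge4$ and $A\le Q$, contrary
to Lemma~\ref{lower}. So $N<32$. Fix a coordinate $y$ outside the union of
$\cF$, and for a coordinate $x$ define $u_x\in V^*$ by $u_x(v)=v_x+v_y$. If a
member $b$ met no other member, then $\mu(u_x)=w(b)<1$ for $x\in b$, contrary
to Lemma~\ref{move}\,(i). So every member meets another one. In particular,
$t\ge4$ and $Q\ge4$. If $\Delta=1$, it follows that $N'\ge N-6\ge18$, and
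Lemma~\ref{upper} gives $A=A'+1\le3Q/2-1$, contrary to Lemma~\ref{lower}.
Hence $\Delta>1$, $N'\ge20$ and $A\le3A'/2$.

Suppose $Q=4$. Then $A'\le4$ and $A\ge6$, so $A'=4$, $A=6$ and $\Delta=2$. As
$N\ge24$, each coordinate of the union lies in exactly two members. The four
members of $\cF'$ satisfy a linear relation. It does not involve all four,
because $N'>16$, so it has the form $b+b'+b''=0$. Then $\cF(b)=\{b',b''\}$.
For $x\in b\cap b'$, we have $\mu(u_x)\le1/2$ and $u_x(b')=1$, contrary to
Lemma~\ref{move}\,(i).

Suppose $Q\ge8$. Then $A>3Q/2$ gives $A'>Q$, so $N'=20$ and $N=24$. The
removed octads have the form $P_0+S_i$, where $|P_0|=4$ and the $S_i$ are
disjoint $4$-subsets of the union of $\cF'$. Thus $\Delta\le5$ and
$A\le Q+7$. This forces $Q=8$, $A'\in\{9,10\}$ and $\Delta\ge3$.
By~(\ref{mean}), the $4$-dimensional code $\la\cF'\ra$ has four words of
weight $16$. Their complements are disjoint, so $\la\cF'\ra$ consists of the
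unions of an even number of five disjoint $4$-sets $P_1,\dots,P_5$. Now
$S_1=(S_1+S_2)\cap(S_1+S_3)$ is one of these sets. So $W=\la\cF\ra$ consists
of the unions of an even number of $P_0,\dots,P_5$.

We construct a lift in which no octad $P_i+P_j$ is bad. After negating
coordinates, a lift contains $\one$. For $v\in W$, choose a codeword $v+2x_v$,
where $v$ is read as a $(0,1)$-vector, and put $\gamma(v,v')=\la x_v,v'\ra$.
Since $|v\cap v'|\equiv0\pmod4$, self-orthogonality shows that $\gamma$ is
symmetric, and hence bilinear on $W$. It is alternating, as
$\gamma(v,v)=\la x_v,\one\ra+f(v,\one+v)=0$. It agrees with $f$ on disjoint
pairs. As $\one\notin W$, we can twist so that $f$ agrees on disjoint pairs
with any given alternating form on $W$. Take the form given by the adjacency
matrix of the graph on $P_0,\dots,P_5$ consisting of a pentagon and an
isolated vertex, which is familiar from the hexacode. The sum of rows $i$ and
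$j$ of this matrix is not constant on the other four columns. So
$\varphi_{P_i+P_j}\ne0$ for all $i\ne j$, a contradiction.
\end{proof}

We can now state our main result.

\begin{thm}\label{main}
Let $B$ be a doubly even code whose length $n\ge56$ is a multiple of $8$.
Conditions (i) and (ii) below are equivalent. If $n\ge72$, they are also
equivalent to (iii), whereas for $n=64$ they are not.
\begin{enumerate}
\item[(i)] $B$ is the residue code of a Type~II $\Z_4$-code with minimum
Euclidean weight at least $16$.
\item[(ii)] $B$ is obtained by a (possibly empty) sequence of weight $4$
augmentations from an admissible code of minimum weight at least $8$ which
satisfies neither (E1) nor (E2).
\item[(iii)] $B$ has an admissible subcode of minimum weight at least $8$.
\end{enumerate}
\end{thm}

\begin{proof}
By Lemma~\ref{aug}, $B$ is realizable if and only if it is obtained by weight
$4$ augmentations from a realizable code without tetrads. So (i) and (ii) are
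equivalent by Propositions~\ref{exc} and~\ref{eight}. Clearly (ii) implies
(iii). Assume (iii), and enlarge the given subcode to a subcode $B_0$ of $B$
which is maximal subject to having no tetrad. Then $B_0$ is admissible, and
every other coset of $B_0$ in $B$ contains a tetrad. So $B$ is obtained from
$B_0$ by weight $4$ augmentations. If $n\ge72$, then $B_0$ is not exceptional
by Proposition~\ref{exc}. Finally, an exceptional code of length $64$
satisfies (iii) but not (i).
\end{proof}

\begin{rem}
Condition (iii) does not follow from admissibility, however large $n$ is. Let
$H_0,H_1$ be complementary affine hyperplanes of $\F_2^{j+1}$, where $j\ge6$,
and let $p,q_1,q_2,q_3$ be independent vectors parallel to them. Let
$X\subset H_1$ be a plane with direction $\la p,q_1+q_2+q_3\ra$. Let
$M\subset H_0$ be the union of three planes with directions $\la p,q_i\ra$,
lying in different cosets of $\la p,q_1,q_2,q_3\ra$. An affine function is
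nonconstant on an even number of these four planes. So the affine functions on
$X\cup(H_0\setminus M)$ form an admissible code of length $2^j-8$. Every
translate of $X$ in $H_0$ meets $H_0\setminus M$. Hence any subcode containing
$\one$ but not the tetrad $X$ has two equal coordinates.
\end{rem}

\section{Residue codes of extremal Type~II $\Z_4$-codes of length $40$}
\label{sec4}

\subsection{Realizable codes}

We recall two facts on a doubly even self-dual code $D$ of length $40$. If $D$
has $\alpha$ tetrads, then it has $285+24\alpha$ octads, by Gleason's
theorem~\cite[Chapter~19]{MS}. The tetrads generate a direct sum of
\emph{components} $d_{2\rho}$ $(\rho\ge2)$, $e_7$ and $e_8$~\cite{PS}. The
tetrads of $d_{2\rho}$ are the unions of two out of $\rho$ disjoint pairs,
while $e_7$ and $e_8$ have $7$ and $14$ tetrads.

\begin{thm}\label{forty}
An admissible $[40,k]$ code $B$ is the residue code of an extremal Type~II
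$\Z_4$-code in each of the following cases:
\begin{enumerate}
\item[(i)] $k=7$;
\item[(ii)] $k\ge19$;
\item[(iii)] $k\ge17$ and $B$ has no tetrad.
\end{enumerate}
\end{thm}

\begin{proof}
(i) The coordinates fill a $6$-dimensional affine space except for a set $M$
of $24$ points. A nonconstant affine function has weight $32$ on this space.
So it gives a word of weight at least $8$, with equality only if it equals $1$
on $M$. As $M$ lies in at most one hyperplane, there is at most one octad $b$.
The $32$ coordinates outside $b$ form a hyperplane, so the restriction of $B$
to $b$ is doubly even. Thus $r(b)\le4$, and Lemma~\ref{first} applies.

(ii) Choose a doubly even self-dual code $D\supset B$. We bound the sum in
Lemma~\ref{first} by a sum over $D$. Let $b$ be an octad of $D$, and let the
words of $D$ inside $b$ form a code of dimension $i+1$. Then $b$ splits into
two tetrads in $2^i-1$ ways, and
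\[
2^{r(b)-7}\le2^{-i}=1-(2^i-1)2^{-i}.
\]
Here $i\le2$ unless $b$ is the support of a component $e_8$. So we may count
$1$ for each octad, and subtract $1/8$ for each ordered pair of disjoint
tetrads not in a common $e_8$.

A tetrad $a$ in $d_{2\rho}$ is disjoint from $\alpha-2\rho+3$ tetrads. The two
coordinates of any of the $\rho-2$ pairs outside $a$ agree on the words
disjoint from $a$, so $e(a)\le38-\rho$ if $a\in B$. Hence the sum is at most
$285+\sum_a\theta(a)$, where $a$ runs over the tetrads of $D$, and
\[
\theta(a)=24+\frac{38-\rho}{16}-\frac{\alpha-2\rho+3}8
=26+\frac{3\rho}{16}-\frac\alpha8
\]
for $a$ in $d_{2\rho}$, while
$\theta(a)=24+\frac{36}{16}-\frac{\alpha-14}8=28-\frac\alpha8$ for $a$ in
$e_7$ or $e_8$. If $d_{40}$ is a component, then $\alpha=190$ and the bound is
$1425$. Otherwise $\rho\le19$, and the bound is at most
$285+\alpha(\frac{473}{16}-\frac\alpha8)<2033$. Since $Q\ge2048$,
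Lemma~\ref{first} applies.

(iii) By Lemma~\ref{lower}, it suffices to show that $B$ has at most $985$
octads. Choose $D$ as before. The assertion is clear if $\alpha\le29$, so let
$\alpha\ge30$. A component $d_{2\rho}$ contains $\rho$ words which differ
pairwise by tetrads, so $\rho\le|D:B|\le8$. Hence each coordinate lies in at
most $7$ tetrads of $D$. Let $p$ be the number of coordinates in no tetrad,
and $q$ the number of components $d_4$. Then
\[
\alpha\le\tfrac74(40-p-4q)+q=70-\tfrac74p-6q,
\]
and in particular $p\le22$.

Join two octads of $D$ if their sum is a tetrad. Suppose that
$a=\{1,2,3,4\}$ is a tetrad and $b\cap a=\{1,2\}$. The permutation $(13)(24)$
maps each $v\in D$ to $v$ or $v+a$, so it is an automorphism of $D$, and it
maps $b$ to $b+a$. Thus every connected component of our graph is regular. The
octads of $B$ are pairwise non-adjacent, so they make up at most half of the
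non-isolated vertices.

Let $I$ be the number of isolated vertices in $B$. An isolated vertex contains
the support of every component of $D$ which it meets. Any five coordinates lie
in at most one octad of $B$, and any four lie in at most nine. There are at
most six components other than $d_4$. Hence
$I\le\binom p5/56+9q+6\le22p+9q+6$. The number of octads of $B$ is therefore
at most
\[
\tfrac12(285+24\alpha+I)\le\tfrac12(1971-20p-135q)<986.\qedhere
\]
\end{proof}

\begin{cor}
Every doubly even self-dual code of length $n\ge24$ is realizable.
\end{cor}

\begin{proof}
For $n=24$ and $32$, see~\cite{CS97,HLM} and~\cite{H1}. The case $n=40$ is
contained in Theorem~\ref{forty}. Let $n=2k\ge48$. The coordinates split into
two information sets, so the sum in Lemma~\ref{first} is at most
\[
2\sum_{i=1}^4\binom ki+\frac{2k-4}{8}\sum_{i=1}^2\binom ki.
\]
This equals $27550<2^{16}$ for $k=24$, and it grows by a factor less than $2$
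when $k$ increases by $1$.
\end{proof}

\subsection{A further obstruction}

\begin{prop}\label{counter}
There is an admissible $[40,9,8]$ code which is neither exceptional nor
realizable.
\end{prop}

\begin{proof}
Let $W$ be the $5$-dimensional space of pairs $(x,y)\in\F_2^3\times\F_2^3$
whose weights have the same parity $\epsilon$. Let $M\subset W^*$ consist of
the eight functionals $0$, $\epsilon$, $x_i+\epsilon$, $y_i$ $(i=1,2,3)$. Take
as coordinates four $4$-sets $P_0,\dots,P_3$ and the $24$ elements of
$W^*\setminus M$. To $(x,y)$ assign the word which is $(x,0)$ on $P_0$, is
$(y,0)$ on each of $P_1,P_2,P_3$, and is given by evaluation on
$W^*\setminus M$. For $(x,y)\ne0$, its weight is $16+2\wt(y)$ if $\epsilon=0$,
and $12+2\wt(x)+2\wt(y)$ if $\epsilon=1$. So these words, the words $P_i+P_j$
and $\one$ generate a doubly even $[40,9]$ code, whose coordinates are
distinct.

A codeword with $(x,y)\ne0$ has weight at least $8$ on $W^*\setminus M$ and is
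nonconstant on some $P_i$. Hence the minimum weight is $8$, and the octads are
the words $P_i+P_j$. The octads $b_i=P_0+P_i$ have rank $7$ and the other
three have rank $5$, so the code is not exceptional.

Let $v$ be the codeword with support $W^*\setminus M$. Then
$K_{b_i}=\la\one+b_i,v\ra$ and $b_1+b_2+b_3=\one+v$. By~(\ref{sym}), every
lift satisfies $\sum_if(b_i,v)=f(v,\one+v)=0$, since $\wt(v)=24$. So some
$b_i$ is bad.
\end{proof}

\end{document}
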